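\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{predl}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\sc Integrals of the Full Symmetric $\mathfrak{sl}_n$ Toda Lattice\\[4pt] and Finite $W$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, for every $n$, the algebra of all integrals of the full symmetric Toda lattice that are regular on the generic orbits. The corners of $L$, $L^2$ and $L^3$ give an explicit quadratic matrix polynomial $T(u)$ whose coefficients are independent semi-invariants. The integrals are exactly the polynomials in cyclic products of these coefficients. We compute their Poisson brackets in closed form and identify the algebra with the torus invariants in the classical finite $W$-algebra of a square-zero matrix of maximal rank. The same description holds after quantization, for the whole centralizer of the quantum Toda Hamiltonian. Both results descend to each individual generic orbit. The chopping integrals are given by the nested principal minors of $T(u)$, and they deform into continuous families of complete commuting sets, classical and quantum.
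\end{abstract}

\section{Introduction}
Let $L=(a_{ij})$ be a symmetric $n\times n$ matrix, $n\ge2$. The full symmetric Toda lattice is the hierarchy
\begin{equation}\label{Lax}
\frac{\partial L}{\partial t_{d-1}}=[B_d,L],\qquad B_d=(L^{d-1})_{>0}-(L^{d-1})_{<0},\qquad d=2,\dots,n .
\end{equation}
Denote by $B^+$ the group of invertible upper triangular matrices and by $\bb$ its Lie algebra. The trace form identifies symmetric matrices with $\bb^*$, and (\ref{Lax}) is generated by $H_d=\frac1d\Tr L^d$ through the bracket
\begin{equation}\label{PB}
\{F_1,F_2\}(L)=\Tr L[x_1,x_2],\qquad x_i\in\bb,\quad dF_i=\Tr(x_i\,dL),
\end{equation}
see \cite{Ad,K,S}. We leave the Casimir $\Tr L$ free, so that the $\mathfrak{sl}_n$ lattice is its zero level. We work over $\C$; the formulae for the integrals have real coefficients. Put
\begin{equation}\label{Delta}
\begin{gathered}
m=[n/2],\qquad r=n-m,\qquad i'=n+1-i,\\
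\Delta_k(X)=\det(X_{i'j})_{i,j\le k},\qquad \Delta=\Delta_1\cdots\Delta_m .
\end{gathered}
\end{equation}
The set $\M$ of symmetric matrices with $\Delta\neq0$ is the union of the generic coadjoint orbits, which have dimension $2[n^2/4]$ \cite{A,DLNT}. A function on $\M$, or on one of these orbits, is \emph{regular} if it is a polynomial divided by a power of $\Delta$.

Deift, Li, Nanda and Tomei \cite{DLNT} proved Liouville integrability on the generic orbits by the chopping procedure. Ercolani, Flaschka and Singer \cite{EFS} found a second involutive family for $n=4$ in the Kostant form of the system. Gekhtman and Shapiro \cite{GS} then proved non-commutative integrability for all simple Lie algebras (see also \cite{BG}, and \cite{RS} for a geometric approach to superintegrability). Their integrals are restrictions of $B^+$-invariant functions. They found the functional dimension and the centre of this algebra, and they computed the bracket after one chopping step. Chernyakov and Sorin \cite{CS,CS2} made the integrals explicit for $\mathfrak{sl}_n$. They listed a full set of
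\begin{equation}\label{Nn}
N_n=\frac{n(n-1)}2-\Big[\frac{n+1}2\Big]+1
\end{equation}
integrals, which consists of the $H_d$ and of ratios of corner minors of powers $L^k$, with $k$ as large as $[(n-2)^2/4]+1$. This construction was developed further in \cite{CSS,CST}. On the quantum side, Talalaev \cite{T} quantized the commutative chopping family and suggested a relation with zastava spaces and Borel Yangians. To our knowledge, these works do not give generators and relations for the ring of integrals or identify its Poisson structure, and the non-commuting integrals have not been quantized.

In this paper we solve these three problems. Let $e$ be the nilpotent $n\times n$ matrix with $e^2=0$ and rank $m$. Let $\W$ and $U(\mathfrak{gl}_n,e)$ be its classical and quantum finite $W$-algebras, and let $\TT$ be a maximal torus of its centralizer. We prove that
\begin{equation}\label{main}
\begin{aligned}
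\{\text{regular functions on $\M$ commuting with }H_2\}&\ \simeq\ \W^{\TT},\\
\{\text{elements of $U(\bb)[\Delta^{-1}]$ commuting with }\widehat H_2\}&\ \simeq\ U(\mathfrak{gl}_n,e)^{\TT},
\end{aligned}
\end{equation}
where the identifications reverse the sign of the bracket and the order of the product (Propositions \ref{p3}, \ref{p4} and \ref{p6}). Fixing the Casimirs at any values creates no further regular integrals. The generators of $\W$ are written explicitly in terms of $L$, $L^2$ and $L^3$, and their brackets are given by a single formula.

Several of our tools are borrowed. The normal form of Section 2.2 is a variant of the one in \cite{A,GS}; generators of the field of unitriangular invariants of a matrix were given in \cite{VP}. We pass from $\mathfrak{gl}_n$ to $\bb$ by the Adler--Kostant--Symes argument, in the form used in \cite{DLNT,GS} and, in the quantum case, in \cite{T}. Quadratic brackets for an entry of the resolvent are familiar for the tridiagonal lattice \cite{FG}. The relation between finite $W$-algebras and Yangians is due to \cite{RaS,BK}, and the inverse of a corner of the resolvent serves as a Lax operator for $W$-algebras in \cite{DKV}.

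\section{Semi-invariants of the full symmetric Toda lattice}

\subsection{Dynamics of the corners of $L^k$}
Let $\g=\mathfrak{gl}_n(\C)$ and $\g^\circ=\{X\in\g:\Delta(X)\ne0\}$. Let $\ee_1,\dots,\ee_n$ be the standard basis of $\C^n$, and put $\Delta_0=1$. For $X\in\g^\circ$ and $1\le i,j\le r$ define a column $\eta_j$ and a row $\xi_i$ by
\begin{equation}\label{xieta}
\eta_j=\frac1{\Delta_{j-1}}
\begin{vmatrix}
X_{1'1}&\cdots&X_{1'j}\\
\vdots&&\vdots\\
X_{(j-1)'1}&\cdots&X_{(j-1)'j}\\
\ee_1&\cdots&\ee_j
\end{vmatrix},\quad
\xi_i=\frac1{\Delta_{\min(i,m)}}
\begin{vmatrix}
X_{1'1}&\cdots&X_{1',i-1}&\ee_{1'}^\top\\
\vdots&&\vdots&\vdots\\
X_{i'1}&\cdots&X_{i',i-1}&\ee_{i'}^\top
\end{vmatrix}.
\end{equation}
Thus $\eta_j$ is the only vector in $\ee_j+\langle\ee_1,\dots,\ee_{j-1}\rangle$ for which the last $j-1$ coordinates of $X\eta_j$ vanish. Similarly, $\xi_i$ is supported on the last $i$ coordinates, and the first $i-1$ coordinates of $\xi_iX$ vanish. These conditions determine $\xi_i$ once it is normalized by $(\xi_iX)_i=1$ if $i\le m$, and by $(\xi_r)_r=1$ if $i=r>m$. Put
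\begin{equation}\label{S}
s^{(k)}_{ij}=\xi_iX^k\eta_j,\qquad S_{ij}(u)=\xi_i(u-X)^{-1}\eta_j=\sum_{k\ge0}s^{(k)}_{ij}u^{-k-1}.
\end{equation}

\begin{predl}\label{p1}
Conjugation $X\mapsto bXb^{-1}$ by $b\in B^+$ multiplies $s^{(k)}_{ij}$ by $b_{ii}/b_{jj}$, and it multiplies $\Delta_k$ by $\prod_{i\le k}b_{i'i'}/b_{ii}$. On $\M$ the functions $s^{(k)}_{ij}$ are semi-invariants of the flows (\ref{Lax}):
\begin{equation}\label{dyn}
\frac{\partial s^{(k)}_{ij}}{\partial t_{d-1}}=\Big((L^{d-1})_{ii}-(L^{d-1})_{jj}\Big)\,s^{(k)}_{ij}.
\end{equation}
\end{predl}

\begin{proof}
The description of $\eta_j$ and $\xi_i$ above shows that they are replaced by $b\eta_j/b_{jj}$ and $b_{ii}\xi_ib^{-1}$. The lower left $k\times k$ corner of $X$ is multiplied on the two sides by diagonal blocks of $b$ and $b^{-1}$, which gives the factor for $\Delta_k$. Finally, $[B_d,L]=[B_d+L^{d-1},L]$, and $B_d+L^{d-1}$ is upper triangular with the same diagonal as $L^{d-1}$.
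\end{proof}

\subsection{Normal form and the matrix $T(u)$}
For $1\le i,j\le m$ we introduce the \emph{generators}
\begin{equation}\label{gen}
Y_{ij}=s^{(2)}_{ij},\quad Z_{ij}=s^{(3)}_{ij}-(Y^2)_{ij},\quad \alpha_i=s^{(2)}_{ir},\quad \beta_j=s^{(2)}_{rj},\quad \gamma=s^{(1)}_{rr},
\end{equation}
and collect them in the $r\times r$ matrix
\begin{equation}\label{T}
T(u)=\begin{pmatrix}u^2-uY-Z&-\alpha\\-\beta&u-\gamma\end{pmatrix}.
\end{equation}
Here and below, $\alpha,\beta,\gamma$ and the row and column through $\gamma$ are present only for odd $n$. There are $m^2+r^2$ generators. They are homogeneous in $X$: the degree is $1$ for $Y,\alpha,\gamma$ and $2$ for $Z,\beta$.

We write $n\times n$ block matrices in the reordered basis $\ee_1,\dots,\ee_r,\ee_{1'},\dots,\ee_{m'}$. For the splitting $n=r+m$, let $\pp$ be the algebra of block upper triangular matrices and let $\uu\subset\pp$ be the upper right block. Put $e=\sum_{i\le m}E_{i'i}$, where the $E_{ij}$ are the matrix units. Let $\Sigma\subset e+\pp$ be the affine space of all matrices of the form
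\begin{equation}\label{slice}
\begin{pmatrix}0&\alpha&Z\\0&\gamma&\beta\\ I_m&0&Y\end{pmatrix}.
\end{equation}
The group $B^+$ is the semidirect product of
$$
B^+_1=\{b\in B^+: b_{11}=\dots=b_{rr}=1\}\quad\text{and}\quad \TT=\{\diag(h_1,\dots,h_n): h_i=h_{i'}\ne0\},
$$
and the torus $\TT$ preserves $e$ and $\Sigma$.

\begin{predl}\label{p2}
The map $B_1^+\times\Sigma\to\g^\circ$, $(b,X)\mapsto bXb^{-1}$, is an isomorphism of varieties. The blocks of the normal form (\ref{slice}) of a matrix are its generators (\ref{gen}), and
\begin{equation}\label{ST}
S(u)=T(u)^{-1},\qquad \det T(u)=\det(u-X).
\end{equation}
The generators and $\Delta_1,\dots,\Delta_m$ are $n(n+1)/2$ independent functions on $\M$.
\end{predl}

\begin{proof}
An element of $B^+_1$ is uniquely a product $(1+x)\diag(b_+,b_-)$, where $x\in\uu$, the $r\times r$ block $b_+$ is upper unitriangular, and the $m\times m$ block $b_-$ is lower triangular. The lower left block $A=(X_{i'j})$ of $X$ is transformed into $b_-Ab_+^{-1}$. Its leading principal minors are the $\Delta_k$. By Gauss decomposition, exactly one pair $(b_+,b_-)$ brings $X$ into $e+\pp$, and this pair is regular in $X$. On $e+\pp$, conjugation by $1+x$ adds $x$ to the first $m$ columns of the upper left block, and it subtracts the first $m$ rows of $x$ from the lower right block. Exactly one $x$ therefore brings the matrix into $\Sigma$.

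By Proposition \ref{p1} all $s_{ij}^{(k)}$ are $B_1^+$-invariant, so we may compute them on $\Sigma$. There $\eta_j=\ee_j$ and $\xi_i=\ee_{i'}^\top$. Consider the system $(u-X)(y_1,y_2,y_3)^\top=(z_1,z_2,0)^\top$. Its last equation is $y_1=(u-Y)y_3$, and the other two become $T(u)(y_3,y_2)^\top=(z_1,z_2)^\top$, with $T(u)$ built from the blocks of (\ref{slice}). This elimination proves (\ref{ST}), both determinants being monic. Expanding $T(u)^{-1}$ at $u=\infty$ gives (\ref{gen}).

On $B^+_1\times\Sigma$ we have $\Delta_k=b_{1'1'}\cdots b_{k'k'}$, so the listed functions are algebraically independent on $\g^\circ$. They are invariant under unitriangular conjugation. The unitriangular conjugates of symmetric matrices are dense in $\g$, as one sees from the differential at a diagonal matrix with simple spectrum. Hence the functions stay independent on $\M$.
\end{proof}

Put $C_i=Y_{ii}$ for $i\le m$, and $C_r=\gamma$ for odd $n$. These functions are $B^+$-invariant. By the proof above, on $e+\pp$ they equal $X_{ii}+X_{i'i'}$ and $X_{rr}$ respectively. Conjugation by $B^+$ preserves $\bb\subset\pp$ and the diagonals of its elements. It follows that on all of $\g^\circ$
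\begin{equation}\label{Cas}
C_i=X_{ii}+X_{i'i'}+\dots\quad(i\le m),\qquad C_r=X_{rr}+\dots\quad(n\text{ odd}),
\end{equation}
where the dots depend only on the entries below the diagonal. The gradients of the $C_i$ therefore lie in $\bb$, and invariance makes them Casimirs of (\ref{PB}). Their sum is $\Tr X$. By (\ref{Cas}), each level set
$$\OO_c=\{L\in\M: C_i(L)=c_i\},\qquad c\in\C^r,$$
is an open subset of an affine space of dimension $2mr=2[n^2/4]$. These level sets are the generic orbits of \cite{A,DLNT}. We write $\Sigma_c$ for the corresponding affine subspace of $\Sigma$.

The known integrals are simple in these variables. Since (\ref{xieta}) is triangular, the Chernyakov--Sorin integrals are
\begin{equation}\label{CSint}
\Delta_p(L^k)/\Delta_p(L)=\det\big(s^{(k)}_{ij}\big)_{i,j\le p},\qquad p\le m.
\end{equation}
The $k$-th chopped polynomial is the minor of $u-L$ without its first $k$ rows and last $k$ columns, made monic. By Jacobi's formula for the minors of an inverse matrix, it equals
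\begin{equation}\label{chop}
\det(u-L)\,\det\big(S_{ij}(u)\big)_{i,j\le k}=\det\big(T_{ij}(u)\big)_{i,j>k}.
\end{equation}
So the chopping integrals form the Gelfand--Tsetlin system of $T(u)$.

\section{Structure of the algebra of integrals}
Let $\W=\C[Y,Z,\alpha,\beta,\gamma]=\C[\Sigma]$. By Proposition \ref{p2}, $\W^\TT$ is the algebra of all regular $B^+$-invariant functions on $\g^\circ$. Regard a generator in position $(i,j)$ of $T(u)$ as an arrow $i\to j$. A monomial is $\TT$-invariant exactly when as many arrows enter each vertex as leave it. Hence $\W^\TT$ is generated by the finitely many coefficients of the cyclic products
\begin{equation}\label{cycles}
T_{i_1i_2}(u_1)\,T_{i_2i_3}(u_2)\cdots T_{i_pi_1}(u_p),\qquad i_1,\dots,i_p\ \text{distinct}.
\end{equation}
Up to sign these coefficients are monomials in free variables, so all relations among them follow from equalities of monomials. By (\ref{dyn}) they are integrals. We now show that they generate all regular integrals.

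\subsection{Completeness}
In this subsection $(\OO,\Sigma')$ is either $(\M,\Sigma)$ or $(\OO_c,\Sigma_c)$ for an arbitrary $c$. Call a matrix \emph{non-resonant} if its eigenvalues satisfy $\sum k_i\lambda_i\ne0$ for all non-zero $k\in\mathbb Z^n$ with $\sum k_i=0$.

\begin{lem}\label{l1}
Non-resonant matrices are dense in $\Sigma'$. The matrices with fewer than $n-1$ distinct eigenvalues have codimension at least two in $\Sigma'$.
\end{lem}

\begin{proof}
Let $\Phi:\Sigma\to\C^{r+n-1}$ be given by the $C_i$ and the coefficients of $u^{n-2},\dots,u^0$ in $\det T(u)$. It is homogeneous for the positive degrees of the generators. Let $\Gamma\subset\Sigma_0$ be the set where $Y$ and $Z$ are circulant matrices and, for odd $n$, all $\alpha_i=s$ and all $\beta_j=s^2$ for some $s\in\C$. The diagonal of $Y$ vanishes on $\Sigma_0$, so $\Gamma$ is an irreducible variety of dimension $n-1$.

The discrete Fourier transform diagonalizes circulants. On $\Gamma$, therefore, $\det T(u)$ is the product of $m$ factors $u^2-y_ju-z_j$, where $y_j$ and $z_j$ are the eigenvalues of $Y$ and $Z$. For odd $n$, one of these factors is replaced by $u(u^2-y_ju-z_j)-ms^3$. The product equals $u^n$ only if $Y=Z=0$ and $s=0$. So $\Gamma$ meets $\Phi^{-1}(0)$ only at the origin.

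Every component of $\Phi^{-1}(0)\subset\Sigma_0$ contains the origin. Hence $\dim\Phi^{-1}(0)\le\dim\Sigma-(r+n-1)$. By homogeneity and semicontinuity of fibre dimension, the same bound holds for all fibres of $\Phi$. Consequently, taking preimages in $\Sigma'$ does not decrease the codimension of a variety of characteristic polynomials (of fixed trace, if $\Sigma'=\Sigma_c$). Polynomials with fewer than $n-1$ distinct roots have codimension two, and the resonant ones form countably many hypersurfaces.
\end{proof}

\begin{lem}\label{l2}
For $X\in\g^\circ$ let $B^+_X=\{b\in B^+: bXb^{-1}\text{ is symmetric}\}$. If $X$ has at least $n-1$ distinct eigenvalues, then $B^+_X$ is non-empty. If $X$ has simple spectrum, then $B^+_X$ is irreducible.
\end{lem}

\begin{proof}
We have $b\in B^+_X$ if and only if $GX$ is symmetric, where $G=b^\top b$. The map $b\mapsto G$ is an unramified $2^n$-fold covering of the set of symmetric matrices whose leading principal minors $\tau_1,\dots,\tau_n$ are non-zero. It is obtained by adjoining the roots $\sqrt{\tau_k}=b_{11}\cdots b_{kk}$.

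Suppose first that $X$ is diagonalizable, and let the rows $w_1,\dots,w_n$ of a matrix $W$ be a basis of left eigenvectors. Then $GX$ is symmetric for
\begin{equation}\label{G}
G=\sum_i\theta_i\,w_i^\top w_i,\qquad\text{and}\qquad \tau_k=\sum_{|I|=k}M_I^2\,\theta_I .
\end{equation}
Here $\theta_I=\prod_{i\in I}\theta_i$, and $M_I$ is the minor of $W$ in the rows $I$ and the first $k$ columns. No $\tau_k$ vanishes identically, so $B_X^+$ is non-empty. If the spectrum is simple, (\ref{G}) gives all admissible $G$.

Adding multiples of earlier columns of $W$ to later ones does not change the $M_I$. In this way we can put the topmost non-zero entries of the columns into distinct rows $\pi(1),\dots,\pi(n)$. The lexicographically leading monomial of $\tau_k$ is then $\theta_{\pi(1)}\cdots\theta_{\pi(k)}$. In a product of distinct $\tau$'s with largest index $k$, the leading monomial contains $\theta_{\pi(k)}$ to the first power, so the product is not a square. Hence the $\sqrt{\tau_k}$ generate an extension of $\C(\theta)$ of degree $2^n$, and the covering is irreducible.

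It remains to treat one Jordan block of size two. Now $w_1X=\lambda w_1$ and $w_2X=\lambda w_2+w_1$, while $w_3,\dots,w_n$ are eigenvectors. In (\ref{G}) replace $w_2^\top w_2$ by $w_1^\top w_2+w_2^\top w_1$. Then $GX$ is again symmetric, and the Cauchy--Binet formula gives
$$
\tau_k=\sum_{|I|=k}M_I^2\theta_I+\sum_{|I|=k-1}\big(\theta_1M_{1I}^2+2\theta_2M_{1I}M_{2I}\big)\theta_I-\theta_2^2\sum_{|I|=k-2}M_{12I}^2\theta_I ,
$$
where $I\subset\{3,\dots,n\}$. Suppose that $\tau_k\equiv0$. Then every non-zero $k\times k$ minor in the first $k$ columns of $W$ uses row $2$ and avoids row $1$. Put $V=\langle\ee_1,\dots,\ee_k\rangle$. It follows that $w_1$ vanishes on $V$, and that some non-zero $x\in V$ has $w_ix=0$ for all $i\ne2$. Such an $x$ satisfies $Xx=\lambda x$.

If $k\le m$, the last $k$ coordinates of $Xx$ vanish, which contradicts $\Delta_k\ne0$. If $k>m$, then $w_1$ is supported on the last $n-k\le m$ coordinates and the first $n-k$ coordinates of $w_1X$ vanish, which contradicts $\Delta_{n-k}\neq0$. So no $\tau_k$ vanishes identically.
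\end{proof}

\begin{predl}\label{p3}
Let $F$ be a regular function on $\OO$ such that
$$\frac{\partial F}{\partial t_1}=\Big(\sum_i\nu_ia_{ii}\Big)F,\qquad \nu\in\mathbb Z^n,\quad\sum_i\nu_i=0.$$
Then $F$ is an element of $\W$ times a Laurent monomial in $\Delta_1,\dots,\Delta_m$. The algebra of regular integrals of the flow $t_1$ is $\W^\TT$ on $\M$, and it is $\W^\TT/(C_1-c_1,\dots,C_r-c_r)$ on every orbit $\OO_c$.
\end{predl}

\begin{proof}
Put $\chi(b)=\prod b_{ii}^{\nu_i}$. For $X\in\Sigma'$ and $b\in B_X^+$ put $\varphi(X,b)=\chi(b)^{-1}F(bXb^{-1})$. We first show that $\varphi$ does not depend on $b$ when $X$ has simple spectrum.

Let $X$ be non-resonant and $b_0\in B^+_X$. The trajectory through $b_0Xb_0^{-1}$ is $L(t)=bXb^{-1}$, where $\dot b=(B_2+L)b$ and $b(0)=b_0$. The function $\varphi$ is constant along $b(t)$, and it does not change when $b$ is multiplied by a scalar. For $G=b^\top b$ we get $\dot G=2b^\top Lb=2GX$. In the coordinates (\ref{G}) this means $\theta_i(t)=\theta_i(0)e^{2\lambda_it}$, with all $\theta_i(0)\ne0$.

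By non-resonance, distinct monomials in $\theta$ of equal degree restrict to distinct exponentials in $t$. So the cone over this curve is Zariski dense in $\C^n$. By Lemma \ref{l2}, $B^+_X$ is an irreducible finite covering of an open subset of $\C^n$. The scalar multiples of $b(t)$ are therefore Zariski dense in $B^+_X$, and $\varphi(X,\cdot)$ is constant.

Now let $X$ have any simple spectrum. Eigenvectors depend holomorphically on the matrix near $X$. So through any two points of $B^+_X$ there pass local holomorphic sections $\tilde X\mapsto b(\tilde X)\in B^+_{\tilde X}$. The values of $\varphi$ on the two sections agree on a dense set by Lemma \ref{l1}, hence everywhere.

Thus $\varphi(X,b)=f(X)$, where $f$ is holomorphic on the matrices of $\Sigma'$ with simple spectrum. The graph of $f$ is constructible, so $f=f_1/f_2$ with coprime polynomials $f_1,f_2$ on the affine space $\Sigma'$. By its definition, $f(hXh^{-1})=\chi(h)f(X)$ for $h\in\TT$. Hence the zero sets of $f_1$ and $f_2$ are $\TT$-stable.

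Regard $f_1$ and $f_2$ as polynomials in the generators. On $B_1^+\times\Sigma'$ the function $\chi(b)$ is a Laurent monomial $\mu$ in the $\Delta_k$. We obtain
\begin{equation}\label{fF}
f_2F=\mu f_1
\end{equation}
at the points of $\OO$ with simple spectrum, and so on all of the irreducible variety $\OO$. By (\ref{fF}), $f_1$ vanishes at every zero $X\in\Sigma'$ of $f_2$ for which $B^+_X$ is non-empty. By Lemmas \ref{l1} and \ref{l2}, this excludes only a set of codimension at least two in $\Sigma'$. Since $f_1$ and $f_2$ are coprime, $f_2$ is constant, and $F=\mu f$ with $f\in\C[\Sigma']$.

For $\nu=0$ we have $\mu=1$ and $f\in\C[\Sigma']^\TT$. So the map from $\C[\Sigma']^\TT$ to the regular integrals on $\OO$ is onto. It is injective because $B^+_X$ is non-empty for a dense set of $X\in\Sigma'$.
\end{proof}

In particular, every regular integral of the first flow is preserved by the whole hierarchy.

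\subsection{Poisson brackets}
For functions on $\g^\circ$ put $\{f,g\}_*=-\Tr X[\nabla f,\nabla g]$, where $df=\Tr(\nabla f\,dX)$. Let $\epsilon_{ij}=1$ if $n$ is odd and $i=j=r$, and let $\epsilon_{ij}=0$ otherwise.

\begin{predl}\label{p4}
The Toda bracket (\ref{PB}) of two integrals $f,g\in\W^\TT$ equals $\{f,g\}_*$. The algebra $\W$ is closed under $\{\,,\}_*$, and
\begin{equation}\label{SS}
\begin{aligned}
\{S_{ij}(u),S_{kl}(v)\}_*={}&\frac{S_{il}(v)S_{kj}(u)-S_{il}(u)S_{kj}(v)}{u-v}\\
&+\sum_{p=1}^m\Big(\epsilon_{il}\,S_{kp}(v)S_{pj}(u)-\epsilon_{kj}\,S_{ip}(u)S_{pl}(v)\Big).
\end{aligned}
\end{equation}
For even $n$ this amounts to
\begin{equation}\label{YZ}
\begin{gathered}
\{Y_{ij},Y_{kl}\}_*=\delta_{kj}Y_{il}-\delta_{il}Y_{kj},\qquad
\{Y_{ij},Z_{kl}\}_*=\delta_{kj}Z_{il}-\delta_{il}Z_{kj},\\
\{Z_{ij},Z_{kl}\}_*=Y_{il}Z_{kj}-Z_{il}Y_{kj}.
\end{gathered}
\end{equation}
Up to the sign of the bracket, $\W$ is the classical finite $W$-algebra of $(\mathfrak{gl}_n,e)$.
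\end{predl}

\begin{proof}
At $L\in\M$ write $\nabla f=x_1+k_1$ and $\nabla g=x_2+k_2$, with $x_i\in\bb$ and $k_i$ antisymmetric. The $x_i$ are the gradients that enter (\ref{PB}). Invariance gives $\Tr L[\nabla f,x_2]=\Tr L[x_1,\nabla g]=0$. Since $L$ is symmetric,
$$0=\Tr L[k_1,k_2]=\Tr L[\nabla f,\nabla g]+\Tr L[x_1,x_2].$$
This proves the first claim.

The two sides of (\ref{SS}) transform by the same character of $B^+$, so it suffices to compare them on $\Sigma$. Put $R(u)=(u-X)^{-1}$. Then $\nabla S_{ij}(u)=P+y$, where $P=R(u)\eta_j\xi_iR(u)$ and $y$ comes from the variation of $\xi_i$ and $\eta_j$. Likewise $\nabla S_{kl}(v)=\tilde P+\tilde y$. The vectors (\ref{xieta}) depend only on entries $X_{p'q}$, $p,q\le r$, that lie below the diagonal. So $y$ and $\tilde y$ are strictly upper triangular. Unitriangular invariance of $S$ now gives, as above,
$$\{S_{ij}(u),S_{kl}(v)\}_*=-\Tr X[P,\tilde P]+\Tr X[y,\tilde y].$$
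Since $[X,P]=R(u)\eta_j\xi_i-\eta_j\xi_iR(u)$, we have
$$\Tr X[P,\tilde P]=S_{il}(v)\,\xi_kR(u)R(v)\eta_j-S_{kj}(v)\,\xi_iR(u)R(v)\eta_l .$$
The identity $R(u)R(v)=(R(v)-R(u))/(u-v)$ then produces the first line of (\ref{SS}).

For even $n$, both $y$ and $\tilde y$ lie in the abelian algebra $\uu$. For odd $n$ they are combinations of $E_{pq'}$, $E_{pr}$ and $E_{rp'}$ with $p,q\le m$. The only non-zero commutators of these are $[E_{pr},E_{rq'}]=E_{pq'}$, and $\Tr XE_{pq'}=\delta_{pq}$ on $\Sigma$. The entries $X_{rp}$ and $X_{p'r}$ enter only $\xi_r$ and $\eta_r$. At points of $\Sigma$ we have $d\xi_r=-\sum_p\xi_p\,dX_{rp}$ and $d\eta_r=-\sum_p\eta_p\,dX_{p'r}$. Hence, modulo the $E_{pq'}$,
$$y=-\sum_{p\le m}\big(\delta_{ir}S_{pj}(u)E_{pr}+\delta_{jr}S_{ip}(u)E_{rp'}\big),$$
and similarly for $\tilde y$. So $\Tr X[y,\tilde y]$ is the second line of (\ref{SS}).

By (\ref{gen}) and (\ref{ST}), the coefficients of $S(u)$ generate $\W$, so $\W$ is closed under the bracket. For even $n$, applying $dT=-T\,dS\,T$ to (\ref{SS}) gives
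$$\{T_{ij}(u),T_{kl}(v)\}_*=\frac{T_{il}(u)T_{kj}(v)-T_{il}(v)T_{kj}(u)}{u-v},$$
and the coefficients of this identity are (\ref{YZ}).

Finally, the block grading of $\g$ is an even good grading for $e$, the one attached to a pyramid with two columns. The classical finite $W$-algebra is then the Hamiltonian reduction $\C[e+\pp]^{1+\uu}$ of the Lie--Poisson structure, and it is isomorphic to the Poisson algebra of the Slodowy slice at $e$ \cite{GG,BK,BGo}. By the proof of Proposition \ref{p2}, $e+\pp\simeq(1+\uu)\times\Sigma$, so restriction identifies $\W$ with $\C[e+\pp]^{1+\uu}$. The elements of $\W$ are invariant extensions to $\g^\circ$ of their restrictions. Therefore the reduced bracket is $-\{\,,\}_*$.
\end{proof}

Propositions \ref{p3} and \ref{p4} prove the first line of (\ref{main}). Note that $\{\,,\}_*$ is claimed to equal the Toda bracket on integrals only. One computes it there from the brackets of the generators by the Leibniz rule.

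\subsection{Families in involution}
Let $K$ be the diagonal $r\times r$ matrix with entries $\kappa_1,\dots,\kappa_m$, followed by $0$ for odd $n$. Put
\begin{equation}\label{curve}
\det\big(T(u)+zK\big)=\sum_{k=0}^m\ \sum_{p=0}^{n-2k}I^{\kappa}_{p,k}\,z^ku^{n-2k-p}.
\end{equation}
The coefficient $I^\kappa_{p,k}$ belongs to $\W^\TT$ and has degree $p$. The terms with $k=0$ give the characteristic polynomial of $L$.

\begin{predl}\label{p5}
Let $\kappa_1,\dots,\kappa_m$ be distinct and non-zero. Then the $[n^2/4]$ integrals $I^\kappa_{p,k}$ with $p\ge2$ are in involution and are independent on every orbit $\OO_c$.
\end{predl}

\begin{proof}
The determinant (\ref{curve}) equals $\det(u-X)\det(1+zV(u))$, where $V=(\kappa_iS_{ij})_{i,j\le m}$. The first factor is central for $\{\,,\}_*$. The entries of $V$ obey the first line of (\ref{SS}). Therefore $\{\Tr V(u)^p,\Tr V(v)^q\}_*$ is a multiple of $\Tr[V(u)^p,V(v)^q]=0$. This proves involutivity.

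For independence, take the point of $\Sigma_0$ at which $T(u)+zK$ is bidiagonal, with entries $-1$ above the diagonal and diagonal entries $\ell_i=u^2+\kappa_iz$ for $i\le m$ and $\ell_r=u$ for odd $n$. For $i\geq j$, the cofactor of the entry $(i,j)$ is $\prod_{p<j}\ell_p\prod_{p>i}\ell_p$.

We claim that the forms
$$\phi_{ij}=\ell_1\cdots\ell_{j-1}\,\ell_{i+1}\cdots\ell_m,\qquad 1\le j\le i\le m,$$
in the variables $u^2,z$ are linearly independent. Take a relation among those of one degree, and let $\phi_{ij}$ be its term with the smallest $j$. Divide by $\ell_1\cdots\ell_{j-1}$ and set $\ell_j=0$. Only $\ell_{i+1}\cdots\ell_m$ survives, and it is non-zero because the $\kappa$'s are distinct. This proves the claim.

For even $n$, the derivatives of (\ref{curve}) in $Y_{ij}$ and $Z_{ij}$, $i\ge j$, are $-u\phi_{ij}$ and $-\phi_{ij}$. They are independent by the claim and by parity in $u$. For odd $n$ they acquire an extra factor $u$. The derivatives in $\beta_1,\dots,\beta_m,\gamma$ are then $-\ell_1\cdots\ell_{j-1}$ with $1\le j\le r$, and these are independent modulo $u$ because all $\kappa_i\ne0$. In both cases the $(m+1)r$ functions $I^\kappa_{p,k}$ with $p\ge1$ have independent differentials at our point.

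The same holds at nearby points, and so, by homogeneity, at some point of every $\Sigma_c$. The $r$ functions $I^\kappa_{1,k}$ are invariants of degree one, so they span the same space as the $C_i$. The remaining $mr=[n^2/4]$ functions are thus algebraically independent on $\Sigma_c$, and hence on $\OO_c$ by Proposition \ref{p3}.
\end{proof}

As $\kappa_{i+1}/\kappa_i\to0$, the coefficient of $z^k$ in (\ref{curve}), divided by $\kappa_1\cdots\kappa_k$, tends to the chopped polynomial (\ref{chop}). A related generating function, with a constant antidiagonal shift of the Lax matrix, was used in \cite{T}. There the Toda integrals arise in the limit, whereas (\ref{curve}) gives integrals for all $\kappa$.

\section{Structure of the algebra of quantum integrals}
We identify the coordinate $X_{ij}$ with $E_{ji}\in\g$. Then $\Delta$ lies in the commutative subalgebra $U(\uu)$ of $U(\g)$. The Kazhdan filtration of $U(\g)$ gives degrees $0,1,2$ to $\uu$, to the diagonal blocks and to the lower left block respectively. The derivation $\operatorname{ad}\Delta$ lowers this filtration, so it is locally nilpotent, and the powers of $\Delta$ satisfy the Ore condition. Put
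$$U^\circ=U(\g)[\Delta^{-1}],\qquad D=U(\bb)[\Delta^{-1}].$$
We filter both algebras by $\deg(x\Delta^{-N})=\deg x-N\deg\Delta$, using the ordinary degree in $U(\g)$. Then $\gr U^\circ=\C[\g^\circ]$, and $\gr D=\C[\M]$ with the bracket (\ref{PB}).

The Poincar\'e--Birkhoff--Witt theorem gives $U^\circ=D\oplus\mathfrak{so}_nU^\circ$. Let $\rho:U^\circ\to D$ be the projection, which is right $D$-linear. On symbols it is the restriction to $\M$. The quantum Toda Hamiltonian is
\begin{equation}\label{qH}
\widehat H_2=\rho\Big(\frac12\sum_{i,j}E_{ij}E_{ji}\Big)=\frac12\sum_iE_{ii}^2+\sum_{i<j}E_{ij}^2+\frac12\sum_i(n+1-2i)E_{ii}.
\end{equation}

We recall the definition of the finite $W$-algebra \cite{P,GG,BK,BGo}. Let $Q$ be the quotient of $U(\g)$ by the left ideal generated by the elements $y-\Tr(ey)$, $y\in\uu$, and let $\mathbf 1\in Q$ be the class of $1$. Then
$$U(\g,e)=\{q\in Q:\ yq=\Tr(ey)\,q\ \text{ for all }y\in\uu\},\qquad (x\mathbf 1)(\tilde x\mathbf 1)=x\tilde x\mathbf 1 .$$

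\begin{predl}\label{p6}
The centralizer $\mathcal Z$ of $\widehat H_2$ in $D$ is anti-isomorphic to $U(\g,e)^\TT$, and $\gr\mathcal Z=\W^\TT$. The Casimirs $C_i$ lift to central elements $\widehat C_i$ of $D$. For every $c\in\C^r$, the centralizer of $\widehat H_2$ in $D_c=D/(\widehat C_i-c_i)_{i\le r}$ is $\mathcal Z/(\widehat C_i-c_i)_{i\le r}$.
\end{predl}

\begin{proof}
Let $\mathcal A$ be the centralizer of $\bb$ in $U^\circ$. Symbols of its elements are $B^+$-invariant. Conversely, write a homogeneous $f\in\W^\TT$ as $f_0\Delta^{-N}$ with a polynomial $f_0$. The symmetrization map $\operatorname{Sym}$ is equivariant, so $\operatorname{Sym}(f_0)\Delta^{-N}$ lies in $\mathcal A$ and has symbol $f$. Hence $\gr\mathcal A=\W^\TT$. We compare $\mathcal A$ first with $\mathcal Z$ and then with $U(\g,e)^\TT$.

Elements of $\mathcal A$ commute with $D$, and $\ker\rho$ is a right ideal. So for $x,\tilde x\in\mathcal A$
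$$\rho(x\tilde x)=\rho\big(\rho(x)\tilde x\big)=\rho\big(\tilde x\rho(x)\big)=\rho(\tilde x)\rho(x).$$
Since $\sum E_{ij}E_{ji}$ is central, $\rho(\mathcal A)\subset\mathcal Z$. The restriction of $\W^\TT$ to $\M$ is injective, so $\rho$ preserves degrees on $\mathcal A$ and is injective there.

Let $F\in\mathcal Z$ be non-zero. Its symbol is a regular integral of $H_2$, so it lies in $\W^\TT$ by Proposition \ref{p3}. All generators have positive degree, and therefore $\deg F\ge0$. Subtracting an element of $\rho(\mathcal A)$ with the same symbol lowers the degree. This process ends, because $\mathcal Z$ has no non-zero elements of negative degree. So $\rho:\mathcal A\to\mathcal Z$ is an anti-isomorphism of filtered algebras.

Next, send $x=x_0\Delta^{-N}\in\mathcal A$, where $x_0\in U(\g)$, to $x_0\mathbf 1\in Q$. This is well defined because $\Delta(e)=1$. The element $x_0$ commutes with $\uu$ and has the same weight as $\Delta^N$, which is trivial on $\TT$. We thus obtain a homomorphism $\mathcal A\to U(\g,e)^\TT$.

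The Kazhdan degree of a monomial is its length minus its weight in the block grading, where $\uu$ has weight one. For all monomials of $x_0$ this weight is $N\deg\Delta$. So $x_0$ has Kazhdan degree $\deg x$, and its class in $\gr Q=\C[e+\pp]$ is the restriction of the symbol of $x$. The composite map
$$\W^\TT=\gr\mathcal A\ \longrightarrow\ \gr\big(U(\g,e)^\TT\big)\ \subset\ \C[e+\pp]^{(1+\uu)\TT}=\W^\TT$$
is therefore the identity. Both filtrations start in degree zero, so $\mathcal A\simeq U(\g,e)^\TT$.

It remains to fix the Casimirs. Let $\nn$ be the strictly upper triangular matrices. Put $h_i=E_{ii}+E_{i'i'}$ for $i\le m$, and $h_r=E_{rr}$ for odd $n$. By (\ref{Cas}), the symmetrized lift $\widehat C_i\in\mathcal A$ of $C_i$ equals $h_i$ plus an element of $U(\nn)[\Delta^{-1}]$ of degree at most one. It therefore lies in $D$ and is central there.

The $h_i$ span a complement to $\bb_1=\operatorname{Lie}B_1^+$ in $\bb$. By the Poincar\'e--Birkhoff--Witt theorem,
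$$D=U(\bb_1)[\Delta^{-1}]\otimes\C[\widehat C_1,\dots,\widehat C_r]$$
as filtered algebras. Hence $\gr D_c=\C[\OO_0]$, and on symbols the map $D\to D_c$ is the restriction to $\OO_0$. By Proposition \ref{p3} for the orbit $\OO_0$, the induction on the degree used above shows that $\mathcal Z$ maps onto the centralizer of $\widehat H_2$ in $D_c$.

If $F\in\mathcal Z$ maps to zero, its symbol vanishes on $\OO_0$. By Proposition \ref{p3} the symbol is $\sum C_if_i$ with homogeneous $f_i\in\W^\TT$. Subtracting $\sum(\widehat C_i-c_i)\widehat f_i$, where $\widehat f_i\in\mathcal Z$ lifts $f_i$, lowers the degree of $F$. By induction, the kernel is generated by the $\widehat C_i-c_i$.
\end{proof}

This proves the second line of (\ref{main}). The quantum integrals can also be written in Yangian form. Let $\widehat X$ be the matrix with entries $\widehat X_{ij}=E_{ji}\in U(\g)$. For $i,j\le m$, the vectors (\ref{xieta}) involve only the commuting entries $\widehat X_{p'q}$ with $p,q\le m$. So the series $\widehat S_{ij}(u)=\xi_i(u-\widehat X)^{-1}\eta_j$ is well defined. Let $t_{ij}(u)$ be the standard generating series of the Yangian $\mathrm Y(\mathfrak{gl}_m)$, and let $\mathrm Y(\mathfrak{gl}_m)_0$ be its subalgebra of weight zero.

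\begin{predl}\label{p7}
The assignment $t_{ij}(u)\mapsto u^2\widehat S_{ij}(u)$, followed by $\rho$, defines a homomorphism $\mathrm Y(\mathfrak{gl}_m)_0\to\mathcal Z$, which is onto for even $n$. For all $n$ and $\kappa$, the integrals $I^\kappa_{p,k}$ lift to pairwise commuting elements of $\mathcal Z$.
\end{predl}

\begin{proof}
The matrix $1-\widehat X/u$ satisfies the defining relations of $\mathrm Y(\mathfrak{gl}_n)$, and inverting the generating matrix is an anti-automorphism of the Yangian \cite[Ch.~1]{Mo}. Hence $\widehat R(u)=(u-\widehat X)^{-1}$ satisfies
$$(u-v)[\widehat R_{ij}(u),\widehat R_{kl}(v)]=\widehat R_{il}(u)\widehat R_{kj}(v)-\widehat R_{il}(v)\widehat R_{kj}(u).$$
The entries of the lower left $m\times m$ corner of $\widehat X$ commute with the entries of the same corner of $\widehat R(u)$. So $\widehat S$ satisfies the same relation, and $u^2\widehat S(u)=1+O(u^{-1})$. This gives an anti-homomorphism $\mathrm Y(\mathfrak{gl}_m)\to U^\circ$.

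The adjoint action on $U(\g)$ conjugates the matrix $\widehat X$, so $\widehat S_{ij}$ transforms under $B^+$ in the same way as $S_{ij}$. Elements of weight zero therefore go to $\mathcal A$, and composing with $\rho$ gives a homomorphism to $\mathcal Z$. For even $n$, the monomials of weight zero in $s^{(2)}_{ij}$ and $s^{(3)}_{ij}$ span $\W^\TT=\gr\mathcal Z$, so this homomorphism is onto.

The coefficients of the series $\sum_{|I|=k}\big(\prod_{i\in I}\kappa_i\big)t^I_I(u)$, where the $t^I_I$ are the principal quantum minors, commute with each other \cite{NO,Mo}. They have weight zero. The symbols of their images are the coefficients of $\det(1+zu^2V(u))$, with $V$ as in the proof of Proposition \ref{p5}. The coefficients of $\det(u-X)$ lift to the centre of $U(\g)$, which $\rho$ sends into the centre of $\mathcal Z$. Multiplying the two lifted series gives commuting lifts of all coefficients of (\ref{curve}).
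\end{proof}

\section{Conclusions}
We can now write down a full set of independent integrals that uses no power of $L$ beyond the third. Put $x_1=y_1=1$, and $x_j=s^{(2)}_{1j}$, $y_j=s^{(2)}_{j1}$ for $2\le j\le r$. Let $w$ run over the generators (\ref{gen}) other than $x_2,\dots,x_r$ and the Casimirs. If $w$ stands in position $(i,j)$ of $T(u)$, take
\begin{equation}\label{full}
J_w=x_i\,w\,y_j .
\end{equation}
There are $m^2+(r-1)^2$ of these monomials, which is the number $N_n$ in (\ref{Nn}). They comprise the products $x_jy_j$ and monomials that each contain a generator occurring in no other. So they are algebraically independent, and by Proposition \ref{p3} they remain so on every generic orbit.

As an example take $n=4$, where $Y$ and $Z$ are $2\times2$ matrices. By (\ref{chop}) the extra chopping integral is $I=-Z_{22}$. The additional integral of \cite{EFS}, written in \cite{CS} as $\Delta_2(L^2)/\Delta_2(L)$, is $J=\det Y$ by (\ref{CSint}). Formula (\ref{YZ}) gives $\{I,J\}=Y_{12}Z_{21}-Z_{12}Y_{21}$. Its square is the discriminant of $T_{12}(u)T_{21}(u)$. If $\sigma_2$ is the coefficient of $u^2$ in $\det(u-L)$, then $Z_{11}=I+J-\sigma_2$, and therefore
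$$
\{I,J\}^2=\operatorname{disc}_u\Big[(u^2-C_1u+\sigma_2-I-J)(u^2-C_2u+I)-\det(u-L)\Big].
$$
The polynomial in square brackets has degree two. Moreover, $I^\kappa_{2,1}=(\kappa_1-\kappa_2)I-\kappa_2(J-\sigma_2)$. Thus the two involutive families known for $n=4$ are the members $\kappa_2=0$ and $\kappa_1=\kappa_2$ of the pencil (\ref{curve}).

We have described all regular integrals of the full symmetric Toda lattice by generators (\ref{cycles}) and brackets (\ref{SS}), and we have shown that all of them survive quantization. By Proposition \ref{p6}, every eigenspace of $\widehat H_2$ in a $D$-module is a right module over $U(\mathfrak{gl}_n,e)^\TT$. This makes the representation theory of finite $W$-algebras available for studying the degeneracies of the quantum lattice. Our results concern the generic orbits in type $A$. The corresponding algebras for degenerate orbits and for other Lie algebras are not determined here.

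\begin{thebibliography}{99}

\bibitem{Ad}
M. Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations, Invent. Math. 50, 219--248 (1979).

\bibitem{K}
B. Kostant, The solution to a generalized Toda lattice and representation theory, Adv. Math. 34, 195--338 (1979).

\bibitem{S}
W.W. Symes, Systems of Toda type, inverse spectral problems, and representation theory, Invent. Math. 59, 13--51 (1980).

\bibitem{A}
A.A. Arkhangel'skii, Completely integrable Hamiltonian systems on a group of triangular matrices, Math. USSR-Sb. 36, 127--134 (1980).

\bibitem{DLNT}
P. Deift, L.C. Li, T. Nanda and C. Tomei, The Toda flow on a generic orbit is integrable, Comm. Pure Appl. Math. 39, 183--232 (1986).

\bibitem{EFS}
N. Ercolani, H. Flaschka and S. Singer, The geometry of the full Kostant--Toda lattice, in: Integrable Systems, Progr. Math. 115, Birkh\"auser, 181--226 (1993).

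\bibitem{GS}
M. Gekhtman and M. Shapiro, Noncommutative and commutative integrability of generic Toda flows in simple Lie algebras, Comm. Pure Appl. Math. 52, 53--84 (1999).

\bibitem{BG}
A.M. Bloch and M. Gekhtman, Hamiltonian and gradient structures in the Toda flows, J. Geom. Phys. 27, 230--248 (1998).

\bibitem{RS}
N. Reshetikhin and G. Schrader, Superintegrability of generalized Toda models on symmetric spaces, arXiv:1802.00356.

\bibitem{CS}
Yu.B. Chernyakov and A.S. Sorin, Explicit semi-invariants and integrals of the full symmetric $\mathfrak{sl}_n$ Toda lattice, arXiv:1306.1647.

\bibitem{CS2}
A.S. Sorin and Yu.B. Chernyakov, New method for constructing semi-invariants and integrals of the full symmetric $\mathfrak{sl}_n$ Toda lattice, Theoret. Math. Phys. 183, 637--664 (2015).

\bibitem{CSS}
Yu.B. Chernyakov, G.I. Sharygin and A.S. Sorin, On the invariants of the full symmetric Toda system, arXiv:1910.04789.

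\bibitem{CST}
Yu.B. Chernyakov, G.I. Sharygin and D.V. Talalaev, Full symmetric Toda system: QR-solution for complete DLNT-family, arXiv:2212.09148.

\bibitem{T}
D. Talalaev, Quantum generic Toda system, arXiv:1012.3296.

\bibitem{VP}
K.A. Vyatkina and A.N. Panov, Field of $U$-invariants of adjoint representation of the group $GL(n,K)$, Math. Notes 93, 187--190 (2013).

\bibitem{FG}
L. Faybusovich and M. Gekhtman, Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices, Phys. Lett. A 272, 236--244 (2000).

\bibitem{RaS}
E. Ragoucy and P. Sorba, Yangian realisations from finite $W$-algebras, Comm. Math. Phys. 203, 551--572 (1999).

\bibitem{BK}
J. Brundan and A. Kleshchev, Shifted Yangians and finite $W$-algebras, Adv. Math. 200, 136--195 (2006).

\bibitem{DKV}
A. De Sole, V.G. Kac and D. Valeri, Finite $W$-algebras for $\mathfrak{gl}_N$, Adv. Math. 327, 173--224 (2018).

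\bibitem{GG}
W.L. Gan and V. Ginzburg, Quantization of Slodowy slices, Int. Math. Res. Not. 2002, no. 5, 243--255.

\bibitem{BGo}
J. Brundan and S.M. Goodwin, Good grading polytopes, Proc. London Math. Soc. 94, 155--180 (2007).

\bibitem{P}
A. Premet, Special transverse slices and their enveloping algebras, Adv. Math. 170, 1--55 (2002).

\bibitem{Mo}
A. Molev, Yangians and Classical Lie Algebras, Math. Surveys Monogr. 143, Amer. Math. Soc., 2007.

\bibitem{NO}
M. Nazarov and G. Olshanski, Bethe subalgebras in twisted Yangians, Comm. Math. Phys. 178, 483--506 (1996).

\end{thebibliography}
\end{document}
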